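\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\ess}{\lambda_{\mathrm{ess}}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Spectral bounds and properness for self-expanders]{Spectral bounds for self-expanders of the mean curvature flow and the role of properness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the drifted Laplacian on complete self-expanders of any codimension. First we improve the Cheng--Zhou bound $\lambda_1\ge n/2$ to a bound that grows with the distance to the origin and is optimal up to an additive constant. A parallel bound holds for the essential spectrum, and the rigidity at $\lambda_1=n/2$ requires properness only near the origin. Next we show that rigidity fails if properness is dropped altogether: for every $n\ge2$ there is a complete, embedded, stable, nonflat self-expander with $\lambda_1=n/2$. Finally, for properly immersed self-expanders we prove a sharp heat trace inequality and, when the curvature grows at most linearly, a Weyl law.
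\end{abstract}

\maketitle

\section{Introduction}

An $n$-dimensional submanifold $\Sigma$ immersed in $\R^N$ is a self-expander if its mean curvature vector and its position vector are related by
\begin{equation}
\bH=\tfrac12x^\perp .
\end{equation}
The family $\sqrt t\,\Sigma$ then moves by mean curvature. Such flows model the long-time behavior of entire graphs \cite{EH} and the evolution of cones \cite{I}. Self-expanders are stationary for the measure $e^{|x|^2/4}d\sigma$, whose Laplacian is $\cL=\Delta+\frac12\langle x,\nabla\cdot\rangle$. We always assume that $\Sigma$ is complete, connected and without boundary. We write $\lambda_1$ and $\ess$ for the bottoms of the spectrum and of the essential spectrum of $-\cL$.

Cheng and Zhou \cite[Theorems 1.1 and 1.2]{CZ} proved that if $\Sigma$ is properly immersed, then the spectrum is discrete and $\lambda_1\ge n/2$, with equality only for an $n$-plane through the origin. Their proof uses properness for the discreteness and for the rigidity. Ancari and Cheng \cite{AC} later obtained upper bounds for $\lambda_1$. Leal, Vieira and Zhou \cite{LVZ} treated Ricci expanders and showed that discreteness can fail there if the potential is not proper.

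Our first result extends both theorems of \cite{CZ}. The comparison model is a Dirichlet problem in four more dimensions. For $d>0$ put
\begin{equation}\label{Lambda}
\Lambda_n(d)=\big(\text{first Dirichlet eigenvalue of $-\cL$ on }\R^{n+4}\setminus\overline B_d\big)-2,
\end{equation}
and put $\Lambda_n(0)=n/2$ and $\Lambda_n(\infty)=\infty$. This function is continuous and strictly increasing, and $\Lambda_n(d)\ge \frac{d^2}{16}+\frac n4-1$. The \emph{limit set} of $\Sigma$ consists of all limits of $x(p_i)$, where $p_i$ leaves every compact subset of $\Sigma$. It is empty exactly when $\Sigma$ is properly immersed.

\begin{theorem}\label{th-1}
Let $\Sigma^n$ be a complete self-expander in $\R^N$. Let $d$ and $d_\infty\in[0,\infty]$ be the distances from the origin to $\Sigma$ and to its limit set.
\begin{enumerate}
\item[(i)] $\lambda_1\ge\Lambda_n(d)$ and $\ess\ge\Lambda_n(d_\infty)$.
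\item[(ii)] If $d_\infty>0$, then $\lambda_1=n/2$ if and only if $\Sigma$ is an $n$-plane through the origin.
\item[(iii)] There is a constant $C_n$ such that, for every $d\ge0$, some properly embedded self-expander in $\R^{n+1}$ at distance $d$ from the origin has $\lambda_1\le\Lambda_n(d)+C_n$.
\end{enumerate}
\end{theorem}

Taking $d_\infty=\infty$ recovers the two theorems of \cite{CZ}, with a strictly better bound whenever $0\notin\Sigma$. The method is radial comparison, as for minimal submanifolds in \cite{CLY}. The influence of the limit set on the spectrum of a minimal submanifold was studied in \cite{BJM}.

One would like to remove the last hypothesis, $d_\infty>0$, from (ii). This is possible for $n=1$, because complete self-expanding curves are proper. It is impossible in every other dimension.

\begin{theorem}\label{th-2}
For every $n\ge2$ there is a complete, connected, embedded, $L$-stable self-expander in $\R^{n+1}$ which is not a hyperplane and has $\lambda_1=\ess=n/2$.
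\end{theorem}

The example consists of infinitely many sheets that accumulate on a hyperplane and are joined by bridges farther and farther out. The idea of bridging at infinity comes from work on minimal surfaces in hyperbolic space by Coskunuzer \cite{Co} and by Mart\'{\i}n and White \cite{MW}. Under local curvature bounds, accumulation on a plane is the only way in which rigidity can fail (Proposition \ref{prop-eq}).

We turn to the higher eigenvalues $\lambda_1<\lambda_2\le\cdots$ of a properly immersed self-expander. They are governed by the asymptotic volume ratio
\[
\Theta=\lim_{r\to\infty}\frac{\operatorname{Vol}(\Sigma\cap B_r)}{\omega_nr^n}\in(0,\infty].
\]

\begin{theorem}\label{th-3}
If $\Sigma^n$ is a properly immersed self-expander with $\Theta<\infty$, then for all $t>0$
\begin{equation}\label{trace}
\sum_je^{-t\lambda_j(\Sigma)}\le\frac{\Theta}{(e^{t/2}-1)^n}=\Theta\sum_je^{-t\lambda_j(\R^n)}.
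\end{equation}
Equality holds for some $t$ if and only if $\Sigma$ is an $n$-plane through the origin. Moreover, $\frac1k\sum_{j\le k}\lambda_j\ge\frac n{2e}(k/\Theta)^{1/n}$ for every $k$.
\end{theorem}

The bound $\lambda_1\ge n/2$ is the limit $t\to\infty$ of \eqref{trace}. The kernel comparison behind \eqref{trace} is a form of Huisken's monotonicity computation \cite{Hu}. S.~Wang \cite[Lemma 3.1]{W} used the same comparison for closed self-shrinking surfaces. The next theorem shows that \eqref{trace} is also asymptotically exact as $t\to0$. Let $\mathcal N(\lambda)=\#\{j:\lambda_j\le\lambda\}$, and let $A$ be the second fundamental form.

\begin{theorem}\label{th-4}
If $\Sigma^n$ is a properly immersed self-expander with $|A|\le C_0(1+|x|)$, then
\[
\lim_{\lambda\to\infty}\frac{\mathcal N(\lambda)}{\lambda^n}=\frac{2^n}{n!}\,\Theta ,
\]
whether $\Theta$ is finite or infinite.
\end{theorem}

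No regularity of a cone at infinity is assumed. The hypothesis holds for asymptotically conical self-expanders, for convex ones, and for all two-sided $L$-stable hypersurfaces with $n\le5$ (Remark \ref{rem-stable}). It allows curvature at exactly the wavelength of the eigenfunctions, so the main task is to show that most of $\Sigma$ is nevertheless flat at that scale. Yan \cite{Y} proved a Weyl law on Ricci shrinkers through a statement of the same kind, obtained by different methods.

We leave two points open. We do not know whether $\Lambda_n(d)$ is exactly optimal for $d>0$ and $n\ge2$, nor whether Theorem \ref{th-4} holds without a curvature hypothesis.

Section 2 fixes the notation. Theorem \ref{th-1} is proved in Section 3, Theorem \ref{th-2} in Section 4, and Theorems \ref{th-3} and \ref{th-4} in Section 5.

\section{Definitions and notation}

We write $D$ for the Euclidean derivative and $\nabla,\Delta$ for the intrinsic operators. Balls are Euclidean unless called geodesic, $B_r=B_r(0)$, and $\Sigma\cap B_r$ means the preimage of $B_r$. Put $s=|x|^2/4$ and $d\mu=e^sd\sigma$. A hypersurface is $L$-stable if the second variation of $\mu$ is nonnegative for compactly supported variations.

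For a function $\varphi$ on $\R^N$, the self-expander equation gives
\begin{equation}\label{ambient}
\cL\varphi=\tr_{T\Sigma}D^2\varphi+\tfrac12\langle x,D\varphi\rangle .
\end{equation}
In particular,
\begin{equation}\label{s}
\cL s=\tfrac n2+s,\qquad|\nabla s|^2=s-|\bH|^2,\qquad\Delta s=\tfrac n2+|\bH|^2 .
\end{equation}
Hence $-\cL$ is unitarily equivalent to the following operator on $L^2(d\sigma)$:
\begin{equation}\label{T}
\mathcal T=-e^{s/2}\cL e^{-s/2}=-\Delta+\frac n4+\frac{|x|^2}{16}+\frac{|\bH|^2}4 .
\end{equation}
For $\varphi>0$ and $u\in C_0^\infty(\Sigma)$, integration by parts gives
\begin{equation}\label{ground}
\int|\nabla u|^2d\mu=-\int\frac{\cL\varphi}{\varphi}\,u^2d\mu+\int\varphi^2\Big|\nabla\frac u\varphi\Big|^2d\mu .
\end{equation}

We use three further standard facts.
\begin{itemize}
\item $\ess$ is the supremum, over compact sets $K$, of the bottom of the Dirichlet spectrum of $\Sigma\setminus K$ (the decomposition principle, see \cite{DL}).
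\item If $\bH\equiv0$, then $\Sigma$ is a smooth complete cone, hence an $n$-plane through the origin.
\item The eigenvalues on such a plane are $(n+k_1+\dots+k_n)/2$, with integers $k_i\ge0$ \cite{CZ}.
\end{itemize}

If $\Sigma$ is proper and $V(r)=\operatorname{Vol}(\Sigma\cap B_r)$, integrating the last identity of \eqref{s} gives $nV(r)+2\int_{\Sigma\cap B_r}|\bH|^2d\sigma\le rV'(r)$ for almost every $r$. So $V(r)/r^n$ is nondecreasing, $\Theta$ exists, and
\begin{equation}\label{vol}
V(r)\le\Theta\,\omega_nr^n .
\end{equation}
Equality for all $r$ forces $\bH\equiv0$.

\section{The bottom of the spectrum and the essential spectrum}

Let $\beta(d)$ be the first Dirichlet eigenvalue of $-\partial_r^2+r^2/16$ on $(d,\infty)$. By \eqref{T} on $\R^{n+4}$, the number $\Lambda_n(d)+1-\frac n4$ is the first Dirichlet eigenvalue of
\[
-\partial_r^2+\frac{(n+1)(n+3)}{4r^2}+\frac{r^2}{16}\quad\text{on }(d,\infty).
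\]
Thus $\Lambda_n$ is continuous and strictly increasing, it tends to $\frac{n+4}2-2=\frac n2$ as $d\to0$, and
\begin{equation}\label{beta}
\Lambda_n(d)\ge\beta(d)+\tfrac n4-1\ge\tfrac{d^2}{16}+\tfrac n4-1 .
\end{equation}

\begin{lemma}\label{lem-phi}
Let $d>0$ and $\Lambda=\Lambda_n(d)$. There is a smooth function $\varphi>0$ on $[d^2/4,\infty)$ with $\varphi''\ge0$ and $s\varphi''+(\frac n2+s)\varphi'+\Lambda\varphi=0$.
\end{lemma}

\begin{proof}
The first eigenfunction in \eqref{Lambda} is a radial function $\chi(s)$, positive for $s>d^2/4$, and
\[
s\chi''+\big(\tfrac n2+2+s\big)\chi'+(\Lambda+2)\chi=0 .
\]
At infinity the solutions of this confluent hypergeometric equation behave like $s^{-\Lambda-2}$ or $s^{\Lambda-n/2}e^{-s}$. Square integrability selects the second behavior. Put $\varphi(s)=\int_s^\infty(t-s)\chi(t)\,dt$, so that $\varphi>0$ and $\varphi''=\chi$. By the equation for $\chi$, the function $s\varphi''+(\frac n2+s)\varphi'+\Lambda\varphi$ has zero second derivative. It tends to zero at infinity, so it vanishes.
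\end{proof}

\begin{proof}[Proof of Theorem \ref{th-1}]
(i) By \eqref{s}, every function $\varphi(s)$ satisfies
\[
\cL\varphi=s\varphi''+\big(\tfrac n2+s\big)\varphi'-|\bH|^2\varphi'' .
\]
Taking $\varphi=e^{-s}$ in \eqref{ground} gives, as in \cite{CZ},
\begin{equation}\label{CZid}
\int|\nabla u|^2d\mu=\int\big(\tfrac n2+|\bH|^2\big)u^2d\mu+\int|\nabla(ue^s)|^2e^{-s}d\sigma .
\end{equation}
This settles the cases $d=0$ and $d_\infty=0$. For $r>0$, Lemma \ref{lem-phi} provides $\varphi>0$ with $\cL\varphi\le-\Lambda_n(r)\varphi$ on $\{|x|\ge r\}$. By \eqref{ground},
\[
\int|\nabla u|^2d\mu\ge\Lambda_n(r)\int u^2d\mu\qquad\text{if $u$ is supported in }\{|x|\ge r\}.
\]
With $r=d$ we get $\lambda_1\ge\Lambda_n(d)$. For $r<d_\infty$ the set $\Sigma\cap\overline B_r$ is compact, so $\ess\ge\Lambda_n(r)$. Now let $r\to d_\infty$.

(ii) If $\lambda_1=n/2$ and $d_\infty>0$, then $\lambda_1<\ess$ by (i). So $\lambda_1$ is an eigenvalue with a positive eigenfunction $u$. Approximating $u$ in \eqref{CZid} and using Fatou's lemma gives $\int|\bH|^2u^2d\mu=0$. Hence $\Sigma$ is a plane through the origin. The converse is clear.

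(iii) For $d=0$ take a hyperplane. For $d>0$, let $\Gamma\subset\R^2$ be the self-expanding curve at distance $d$ from the origin, which is properly embedded \cite{Ha}. Let $\ell$ be arclength measured from its nearest point. Its curvature satisfies $\kappa'=-s'\kappa$, so $|\kappa|=\frac d2e^{-y}$ with $y=s-d^2/4$. By \eqref{s}, $y'^2\ge\frac{d^2}4(1-e^{-2y})$, and $y'>0$ for $\ell>0$. Hence $e^y\ge\cosh(d\ell/2)$ and $|\kappa|\le\frac d2\operatorname{sech}(d\ell/2)$.

Let $v\ge0$ be the normalized first Dirichlet eigenfunction of $-\partial_\ell^2+(d+\ell)^2/16$ on $(0,\infty)$. Extend it by zero and use it as a test function for \eqref{T} on $\Gamma$. Since $|x|\le d+\ell$,
\[
\lambda_1(\Gamma)\le\beta(d)+\frac14+\frac14\int\kappa^2v^2d\ell .
\]
For $d\le1$ the integral is at most $\frac14$. For $d\ge1$, multiplying the equation of $v$ by $v'$ and integrating gives
\[
v'(0)^2=\frac18\int(d+\ell)v^2d\ell\le\frac12\sqrt{\beta(d)}\le Cd .
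\]
The function $v$ is concave up to its turning point and decreasing afterwards, so $v\le v'(0)\ell$. Therefore
\[
\int\kappa^2v^2d\ell\le Cd^3\int_0^\infty\ell^2\operatorname{sech}^2(d\ell/2)\,d\ell\le C .
\]
By \eqref{beta}, $\lambda_1(\Gamma\times\R^{n-1})=\lambda_1(\Gamma)+\frac{n-1}2\le\Lambda_n(d)+C_n$.
\end{proof}

\begin{prop}\label{prop-eq}
Suppose that $|A|$ is bounded on $\Sigma\cap B_R$ for each $R$. Then $\lambda_1=n/2$ if and only if there are points $p_l$ such that the pointed immersions $(\Sigma,p_l)$ converge smoothly to an $n$-plane through the origin.
\end{prop}

\begin{proof}
If such points exist, transplanting test functions from the plane gives $\lambda_1\le n/2$.

Conversely, let $u_l\in C_0^\infty(\Sigma)$ be a normalized minimizing sequence and put $w_l=u_le^s$. By \eqref{CZid},
\[
\int w_l^2e^{-s}d\sigma=1,\qquad\int\big(|\nabla w_l|^2+|\bH|^2w_l^2\big)e^{-s}d\sigma\to0 .
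\]
By \eqref{T}, at least half of the first integral comes from $\Sigma\cap B_R$, for some $R$ independent of $l$. Cover this set by geodesic balls of a small fixed radius with bounded overlap. On one of them, centered at $p_l$, the ratio $\int(|\nabla w_l|^2+|\bH|^2w_l^2)\big/\int w_l^2$ tends to zero. A subsequence of $(\Sigma,p_l)$ converges smoothly to a complete self-expander, and suitable multiples of $w_l$ converge to a nonzero constant on the limit ball. So the limit has $\bH=0$ on an open set, and then everywhere by analyticity.
\end{proof}

\section{A nonflat self-expander with $\lambda_1=n/2$}

We construct a surface in $U=\{z>0\}\subset\R^3$, using cylindrical coordinates $(r,\theta,z)$. Put
\[
h=\frac z{\sqrt{r^2+1}},\qquad\tilde h=\frac z{\sqrt{r^2+9}},\qquad\text{so that}\quad\frac h3\le\tilde h\le h .
\]
For $j\ge1$ let $a_j=10^{-j}$. Given $\delta_j\in(0,1)$ and $R_j\ge j$, to be chosen later, define bands, slits and obstacles by
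\begin{gather*}
W_j=\{a_jr<z<10a_jr\},\qquad T_j=\{x\in W_j:|\theta-j\pi|<\delta_j\},\\
O_j=\{7a_j\le h\le8a_j,\ |x|\le R_j\},
\end{gather*}
where angles are taken modulo $2\pi$. Give $W_j\setminus T_j$ the parity of $j$, give $T_j$ the opposite parity, and give $\{z>r\}$ parity $0$. Let $K^i$, $i=0,1$, be the closure in $U$ of the union of the pieces of parity $i$. These two sets are cones, and the slit $T_{j+1}$ joins band $j$ to band $j+2$.

Let $\Omega_k=\{|x|\le k,\ z\ge1/k\}$. Consider the partitions $U=E^0\cup E^1$ such that, up to null sets, $E^i=K^i$ outside $\Omega_k$ and $O_j\cap \Omega_k\subset E^i$ for $j\equiv i\pmod 2$. Only finitely many obstacles meet $\Omega_k$. So some such partition $(E_k^0,E_k^1)$ minimizes the weighted perimeter $\int_{\partial^*E^0}e^{|x|^2/4}d\mathcal H^2$ in the interior of $\Omega_{k+1}$. We shall choose the parameters so that the minimizers stay away from the obstacles.

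Fix $i$. Let $F_k$ be the support of $E_k^{1-i}$ in $U$ and let $K'=K^{1-i}$. Call $O_j$ \emph{opposite} if $j\not\equiv i$. Call a point \emph{free} if it lies in no opposite obstacle and is either interior to $\Omega_k$ or outside $K'$. Removing a piece of $E_k^{1-i}$ near a free point gives an admissible competitor. This yields the usual density estimate and maximum principle.

\begin{lemma}\label{lem-mp}
{\rm(a)} Suppose that $y\in F_k$, $\varrho\le1/(1+|y|)$, and $B_\varrho(y)\subset \Omega_k$ meets no opposite obstacle. Then $|F_k\cap B_\varrho(y)|\ge c\varrho^3$, with $c>0$ universal.

{\rm(b)} If $\varphi$ is smooth, $\varphi|_{F_k}$ has a local maximum at a free point $y$, and $D\varphi(y)\ne0$, then at $y$
\[
\tr_{D\varphi^\perp}D^2\varphi+\tfrac12\langle y,D\varphi\rangle\le0 .
\]

{\rm(c)} At a free point, $h|_{F_k}$ has no local minimum and $\tilde h|_{F_k}$ has no local maximum.
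\end{lemma}

\begin{proof}
(a) The weight varies by a bounded factor on $B_\varrho(y)$. Put $v(t)=|E_k^{1-i}\cap B_t(y)|>0$. Comparison with $E_k^{1-i}\setminus B_t(y)$ and the isoperimetric inequality give $v^{2/3}\le Cv'$ for almost every $t<\varrho$. Integrate.

(b) Suppose not. Subtracting $|x-y|^4$, we may assume that the maximum is strict. The field $e^{|x|^2/4}D\varphi/|D\varphi|$ has positive divergence near $y$. By the divergence theorem, removing the part of $E_k^{1-i}$ near $y$ on which $\varphi>\varphi(y)-\varepsilon$ strictly lowers the weighted perimeter for almost every small $\varepsilon$. This contradicts minimality.

(c) Let $g=\sqrt{r^2+b}$ and $\psi=cg-z$ with $b,c>0$. Where $\psi=0$ we have $\langle x,D\psi\rangle=-cb/g$. The eigenvalues of $D^2\psi$ are $c/g$, $cb/g^3$ and $0$. The first belongs to the angular direction, which is orthogonal to $D\psi$. Hence $c/g\le\tr_{D\psi^\perp}D^2\psi\le2c/g$. A local minimum of $h$ would contradict (b) for $\varphi=\psi$ and $b=1$. A local maximum of $\tilde h$ would contradict (b) for $\varphi=-\psi$ and $b=9$.
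\end{proof}

The next lemma shows that a very thin slit closes up.

\begin{lemma}\label{lem-clear}
For each $\vartheta\in(0,\frac12)$ there is $R(\vartheta)$, independent of all other parameters, with the following property. Let $|p|\ge R(\vartheta)$ and $\rho=\vartheta|p|$. Suppose that
\begin{itemize}
\item the set $Y(p,\vartheta)=\bigcup_{c\ge1}c\,\overline B_\rho(p)$ lies in $U$ and meets no opposite obstacle;
\item $K'\cap\overline B_\rho(p)$ is empty or lies within distance $\rho^{-3}$ of a plane;
\item $B_2(p)\subset \Omega_k$.
\end{itemize}
Then $F_k\cap B_1(p)=\emptyset$.
\end{lemma}

\begin{proof}
Assume $\rho\ge2$. Let $\ell$ be either of the two signed distances to the plane; in the empty case take any plane through $p$. Then $\ell\le2\rho+\rho^{-3}$ on $\overline B_\rho(p)$. Put
\[
q=|x-p|^2+9t,\qquad\Phi(x,t)=\ell(x)-\rho^{-3}(1+2q^2).
\]
We claim that $\Phi(\sqrt t\,y,t)\le0$ whenever $y\in F_k$, $0<t\le1$ and $\sqrt t\,y\in\overline B_\rho(p)$.

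This expression is negative if $\sqrt t\,y\in\partial B_\rho(p)$ or $y\in K'$. Since $F_k\setminus K'\subset \Omega_k$, the pairs $(y,t)$ where it is nonnegative form a compact set. If the claim fails, a positive maximum is attained with $y$ free and $x=\sqrt t\,y\in B_\rho(p)$. Decreasing $t$ shows that
\[
\Phi_t+\frac1{2t}\langle x,D\Phi\rangle\ge0 .
\]
As $\Phi_t=-36q\rho^{-3}<0$, we have $D\Phi\ne0$. Lemma \ref{lem-mp}(b), applied to $y\mapsto\Phi(\sqrt t\,y,t)$, then gives $\Phi_t\ge\tr_{D\Phi^\perp}D^2\Phi$. But the trace of $D^2\Phi$ on any plane is at least $-32q\rho^{-3}$. This contradiction proves the claim.

At $t=1$ we obtain $F_k\cap B_2(p)\subset\{|\ell|\le C\rho^{-3}\}$. If $y\in F_k\cap B_1(p)$, Lemma \ref{lem-mp}(a) with $\varrho=1/(2+|p|)$ gives $c\varrho^3\le C\varrho^2(\vartheta|p|)^{-3}$. This is false for large $|p|$.
\end{proof}

We now fix the parameters. Choose $\vartheta_j$ small and then $R_j\ge\max\{j,R(\vartheta_j)\}$ large, so that
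\[
Y(p,\vartheta_j)\subset W_j\cap\{a_j<h<10a_j\}\quad\text{whenever }|p|\ge R_j,\ \ 2a_j\le h(p)\le9a_j .
\]
These sets meet no obstacle other than $O_j$. Then choose $\delta_j$ with $2R_j\delta_j\le(\vartheta_jR_j)^{-3}$.

\begin{lemma}\label{lem-obst}
Let $j\equiv i$. There is a path from $O_j$ to $O_{j+2}$, and a neighborhood of the union of this path with $O_j$, which $F_k$ misses for all large $k$.
\end{lemma}

\begin{proof}
In $W_j\cap B_{2R_j}$ the set $K'$ lies within $(\vartheta_jR_j)^{-3}$ of the plane $\{\sin\theta=0\}$. By Lemma \ref{lem-clear}, for large $k$ the set $F_k$ misses the unit neighborhood of the rim
\[
\{|x|=R_j,\ 2a_j\le h\le9a_j\}.
\]
It also misses the interior of $O_j$. So $F_k\cap\overline B_{R_j}$ misses the level $h=7.5a_j$.

If $F_k\cap\overline B_{R_j}$ met $\{7.5a_j\le h\le9a_j\}$, the minimum of $h$ on this intersection would be a local minimum of $h|_{F_k}$ at a free point. If it met $\{\tilde h\ge2a_j,\ h\le7.5a_j\}$, the maximum of $\tilde h$ there would be a local maximum of $\tilde h|_{F_k}$ at a free point. Lemma \ref{lem-mp}(c) excludes both. Since $\tilde h\ge h/3$, the set $F_k$ misses $\{6a_j\le h\le9a_j,\ |x|\le R_j\}$. Together with the neighborhood of the rim, this set contains a neighborhood of $O_j$.

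The path lies in the half-plane $\theta=(j+1)\pi$. It follows $h=7.5a_j$ outward from $|x|=R_j$ to $|x|=R'$, descends along $|x|=R'$ through $T_{j+1}$, and returns along $h=7.5a_{j+2}$ to $|x|=R_{j+2}$. On the first and last pieces Lemma \ref{lem-clear} applies with $\vartheta_j$ and $\vartheta_{j+2}$, because the slits $T_j$ and $T_{j+2}$ lie on the other side of the axis. The directions of the middle piece lie in a fixed compact set of directions outside $K'$. So the lemma applies there too, with a small $\vartheta$, once $R'$ is large enough that $Y(p,\vartheta)\subset\{a_{j+2}<h<10a_j,\ |x|>R_{j+1}\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-2}]
By Lemma \ref{lem-obst}, each obstacle has a neighborhood in which $E_k^0$ has no boundary for large $k$. Away from the obstacles, $E_k^0$ minimizes perimeter in the interior of $\Omega_k$ for the metric $e^{|x|^2/4}g_{\R^3}$. By the compactness and regularity theory of perimeter minimizers \cite{Si}, a subsequence converges to a set $E^0$ with the following properties. Its boundary $M$ in $U$ is a smooth, two-sided, stable self-expander, properly embedded in $U$. Moreover, $M$ misses the obstacles and the paths of Lemma \ref{lem-obst}.

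Let $Z^i$ be the union of the obstacles and paths of parity $i$. It is connected, and $Z^0$ and $Z^1$ lie on opposite sides of $M$. A generic arc from $Z^0$ to $Z^1$ crosses $M$ an odd number of times, so it crosses some component $S$ of $M$ an odd number of times. Since $U$ is simply connected, every arc in $U$ from $Z^0$ to $Z^1$ meets $S$. In particular, for each $j$ there is a point $p_j\in S$ on the $z$-axis between $O_{j+1}$ and $O_j$.

The surface $S$ is complete. Indeed, a path of finite length in $S$ stays in some ball $B_R$. It cannot cross $O_j$ when $R_j>R$, so $h$ is bounded below on it. It therefore stays in a compact subset of $U$.

For the same reason, the geodesic ball of radius $R_j-1$ about $p_j$ lies in $\{0<h<7a_j\}$. By Schoen's interior curvature estimate for stable surfaces \cite{Sc}, $|A|$ is bounded on $S\cap B_R$ for each $R$. Hence $(S,p_j)$ converges smoothly to the plane $\{z=0\}$, and these geodesic balls leave every compact subset of $S$. Transplanting test functions from the plane gives $\ess(S)\le1$, while $\lambda_1(S)\ge1$ by \eqref{CZid}. As $S\subset U$, it is not a plane through the origin. For $n>2$ take $S\times\R^{n-2}$.
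\end{proof}

\section{The heat trace and the Weyl law}

\begin{proof}[Proof of Theorem \ref{th-3}]
For $y\in\R^N$ put $\tau=e^t-1$ and
\[
M_t(x,y)=(4\pi\tau)^{-n/2}\exp\Big(-\frac{|e^{t/2}x-y|^2}{4\tau}\Big).
\]
By \eqref{ambient}, as a function of $x\in\Sigma$,
\[
(\partial_t-\cL)M_t=\frac{e^t\,|(e^{t/2}x-y)^\perp|^2}{4\tau^2}\,M_t\ge0 .
\]
Let $0\le g\in C_0^\infty(\Sigma)$. Then $\int M_t(\cdot,y)g(y)\,d\sigma(y)$ is a nonnegative supersolution. Its lower limit as $t\to0$ is at least $g$, locally uniformly; other sheets through a point only increase it. The maximum principle on an exhaustion shows that it dominates $e^{t\cL}g$. So the kernel of $e^{t\cL}$ with respect to $d\sigma$ is at most $M_t$. Integrating over the diagonal and using \eqref{vol},
\[
\sum_je^{-t\lambda_j}\le(4\pi\tau)^{-n/2}\int e^{-\tanh(t/4)|x|^2/4}d\sigma\le\Theta\Big(\frac{\coth(t/4)}{e^t-1}\Big)^{n/2}=\frac\Theta{(e^{t/2}-1)^n}.
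\]
Equality forces equality in \eqref{vol} for all $r$, so $\Sigma$ is a plane. On a plane equality holds for every $t$.

Finally, let $\bar\lambda$ be the mean of $\lambda_1,\dots,\lambda_k$. Convexity gives $ke^{-t\bar\lambda}\le\Theta(2/t)^n$, and we take $t=n/\bar\lambda$.
\end{proof}

From now on $\Sigma$ is proper and $|A|\le C_0(1+|x|)$. Then $\Sigma$ is graphical about each point at the scale $c/(1+|x|)$, and interior elliptic estimates give
\begin{equation}\label{geom}
|\nabla^lA|\le C_l(1+|x|)^{l+1}.
\end{equation}
The next proposition improves the resulting bound $O(R^{n+2})$ for the total curvature in $B_R$. We smooth the area measure by a Gaussian and follow its entropy across scales, using the classical identity between the derivative of the entropy and the Fisher information.

\begin{prop}\label{prop-flat}
If $\Theta<\infty$, then $\int_{\Sigma\cap B_R}|A|^2d\sigma=o(R^{n+2})$.
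\end{prop}

\begin{proof}
For $0<t\le1$, let $\nu_t$ be $e^{-|x|^2}$ times the area measure of $\Sigma_t=\sqrt t\,\Sigma$. In this proof geometric quantities refer to $\Sigma_t$, so $\bH=x^\perp/2t$. By \eqref{vol}, every moment of $\nu_t$ is bounded uniformly in $t$. Put $m(t)=\int d\nu_t$ and $w(t)=\int|\bH|^2d\nu_t$. The first variation formula gives $m'=-(1+4t)w$. Also $t^{1-n/2}w(t)$ is nonincreasing, by scaling. Hence
\begin{equation}\label{w}
\int_0^1w\,dt<\infty,\qquad tw(t)\to0\quad\text{as }t\to0 .
\end{equation}
Let $G_\tau$ be the heat kernel of $\R^N$, let $u=G_\tau*\nu_t$ for $0<\tau\le t$, and define
\[
\mathcal E(t,\tau)=\int_{\R^N}u\log u+\frac{N-n}2\,m\log\tau,\qquad I=\int_{\R^N}\frac{|Du|^2}u .
\]
The Gaussian weights justify all differentiations and integrations by parts below.

\emph{Step 1: the derivative in $\tau$.} Let $Q(x)$ be the projection onto the normal space. Integrating the tangential part of $DG_\tau$ by parts gives $Du(z)=\int G_\tau(z-x)\,\xi\,d\nu_t(x)$, where
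\[
\xi=-\frac{Q(z-x)}{2\tau}+b,\qquad b=\bH-2x^T .
\]
Expanding the square, we find
\[
\mathcal V:=\iint G_\tau(z-x)\,|\xi-D\log u(z)|^2d\nu_t\,dz=\frac{(N-n)m}{2\tau}+\int|b|^2d\nu_t-I .
\]
Here $\int|b|^2d\nu_t\le w+C$. Since $\mathcal V\ge0$ and $\partial_\tau\int u\log u=-I$,
\begin{equation}\label{dtau}
I\le\frac C\tau,\qquad\partial_\tau\mathcal E\ge\mathcal V-w-C .
\end{equation}

\emph{Step 2: an upper bound at $\tau=t$.} The first variation formula gives
\[
\partial_tu=-\operatorname{div}\big(G_\tau*(\bH\nu_t)\big)-(1+4t)\,G_\tau*(|\bH|^2\nu_t).
\]
We have $u\le C\tau^{-N/2}$ and $m'\log\tau\ge0$. By the Cauchy--Schwarz inequality,
\[
\partial_t\mathcal E\ge-\sqrt{Iw}-Cw\log(e/\tau).
\]
Combining this with \eqref{dtau},
\[
\frac d{dt}\mathcal E(t,t)\ge-C-C\sqrt{w/t}-Cw\log(e/t).
\]
By \eqref{w} and dominated convergence, the integral of the right side over $[t,1]$ is $o(|\log t|)$. Thus $\mathcal E(t,t)\le o(|\log t|)$.

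\emph{Step 3: a lower bound at $\tau=t^2$.} About $x\in\Sigma_t$ there is a graph of radius $ct/(1+|x|)$, so $\nu_t(B_t(x))\ge t^ne^{-C(1+|x|^2)}$. For $\tau=t^2$ and $g\in\R^N$ this gives
\[
\log u(x+g)\ge-(N-n)\log t-C\big(1+|x|^2+|g|^2/t^2\big).
\]
Integrating against $G_\tau(g)\,dg\,d\nu_t(x)$ yields $\mathcal E(t,t^2)\ge-C$.

\emph{Step 4: the tangent planes vary slowly.} Steps 1--3 give $\int_{t^2}^t\mathcal V\,d\tau=o(|\log t|)$. So we can choose $\tau\in[t^{3/2},t]$ with $\tau\mathcal V\to0$ as $t\to0$. With $z=x+g$ in the definition of $\xi$, we have $Q(x)=-\int G_\tau(g)\,\xi\otimes g\,dg$. Define on $\R^N$
\[
\overline Q(x)=-\int G_\tau(g)\,D\log u(x+g)\otimes g\,dg .
\]
By the Cauchy--Schwarz inequality, with the derivative of $\overline Q$ placed on the kernel,
\[
\int|Q-\overline Q|^2d\nu_t\le C\tau\mathcal V=o(1),\qquad\int|D\overline Q|^2d\nu_t\le CI\le Ct^{-3/2}.
\]
By \eqref{geom}, $|\nabla Q|\le C(1+|x|)/t$ and $|\Delta Q|\le C(1+|x|)^2/t^2$. Since $|\nabla Q|^2=2|A|^2$,
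\begin{align*}
2\int|A|^2d\nu_t&=\int\langle\nabla\overline Q,\nabla Q\rangle\,d\nu_t-\int\langle Q-\overline Q,\Delta Q-2\nabla_{x^T}Q\rangle\,d\nu_t\\
&=O(t^{-7/4})+o(t^{-2}).
\end{align*}
Take $t=R^{-2}$ and scale back to $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-4}]
Suppose first that $\Theta=\infty$. A maximal family of disjoint geodesic balls of radius $c/R$ centered in $\Sigma\cap B_R$ has at least $c'R^nV(R)$ members. On each of them the first Dirichlet eigenvalue of $\mathcal T$ is at most $CR^2$. Hence $\mathcal N(CR^2)/R^{2n}\ge c'V(R)/R^n\to\infty$.

Now let $\Theta<\infty$, fix $a>0$, and put $t=R^{-2}$. Call $p\in\Sigma\cap B_{aR}$ \emph{good} if the integral of $|A|^2$ over the geodesic ball of radius $L/R$ about $p$ is at most $R^{2-n}/L$. These balls have volume at most $C(a,L)R^{-n}$. So, for fixed $L$, Fubini's theorem and Proposition \ref{prop-flat} show that the points which are not good have volume $o(R^n)$. This remains true if $L\to\infty$ slowly enough with $R$.

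Take any sequence of good points with $R\to\infty$ and $x(p)/R\to\eta$. By \eqref{geom}, the pointed immersions $R(\Sigma-x(p))$ subconverge smoothly to a plane. The operators $R^{-2}\mathcal T$ then converge locally to $-\Delta+|\eta|^2/16$. The heat kernel $k_t$ of $\mathcal T$ dominates the Dirichlet heat kernel of every ball, so
\[
\liminf R^{-n}k_t(p,p)\ge(4\pi)^{-n/2}e^{-|\eta|^2/16}.
\]
By compactness this bound is uniform over the good points. Integrating over them and using $V(r)\sim\Theta\omega_nr^n$, we get
\[
\liminf_{t\to0}\,t^n\sum_je^{-t\lambda_j}\ge\frac\Theta{(4\pi)^{n/2}}\int_{\{\zeta\in\R^n:\,|\zeta|<a\}}e^{-|\zeta|^2/16}d\zeta .
\]
As $a\to\infty$, the right side tends to $2^n\Theta$. Together with \eqref{trace}, this gives $t^n\sum_je^{-t\lambda_j}\to2^n\Theta$. Karamata's Tauberian theorem now yields $\mathcal N(\lambda)\sim2^n\Theta\lambda^n/n!$.
\end{proof}

\begin{remark}\label{rem-stable}
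A convex self-expander satisfies $|A|\le|\bH|\le|x|/2$. A complete two-sided $L$-stable self-expander in $\R^{n+1}$, $2\le n\le5$, also satisfies $|A|\le C_0(1+|x|)$. Otherwise point picking at the scale $1/(1+|x|)$ would produce a complete, nonflat, two-sided stable minimal hypersurface in $\R^{n+1}$, and none exists \cite{FS,CL,CLMS,Ma}. Mean convex self-expanders are $L$-stable \cite{CZ}. So Theorem \ref{th-4} applies to all properly immersed mean convex ones in these dimensions.
\end{remark}

\end{document}
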